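\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{q}[theorem]{Question}

\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\w}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\dist}{\sf dist}
\DeclareMathOperator{\Int}{\sf int}

\begin{document}

\title{Definable sections from continuous sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a map definable in an o-minimal expansion of the real field has a continuous definable section whenever it has a continuous section. Moreover, each continuous section is a limit of definable ones, uniformly on compact sets. There is no hypothesis on dimension, on properness, or on the fibers. This answers a question recorded by Basu, Gabrielov, and Vorobjov. In particular, a system of polynomial equations and inequalities with a continuous solution has a continuous semialgebraic solution. The proof describes a section by its values on strata together with compatibilities along links. We show that these data can be transported along a finite stratification, even when points of the total space cannot.
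\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

In this work, we show that a tame pointwise problem with a continuous solution has a tame continuous solution. We begin with the history of this question.

\smallskip

The sets definable in an o-minimal expansion of the real field, such as the semialgebraic sets, can be triangulated. It follows that a continuous map between two of them is homotopic to a definable one, and that definable homotopy theory agrees with ordinary homotopy theory; see Delfs--Knebusch \cite{DK} and Baro--Otero \cite{BO}. One expects the same over a base. A definable surjection $X\to Y$ always has a section with definable graph, by cell decomposition, but that section jumps from one cell to the next. A continuous section, if there is one, may oscillate without end.

\begin{q}\label{question}
If a definable map $X\to Y$ has a continuous section, does it have a section that is both continuous and definable?
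\end{q}

Basu, Gabrielov, and Vorobjov single this out as a difficult open problem of o-minimal geometry in the introduction to \cite{BGV}. It is equivalent to ask about \emph{selections} of a definable set $T\subset Y\times\RR^m$: these are the functions $s\colon Y\to \RR^m$ with $s(y)$ in the fiber $T(y)$ for each $y$. The answer is known to be yes for linear equations, by Fefferman--Koll\'ar \cite{FK} in the semialgebraic case and Aschenbrenner--Thamrongthanyalak \cite{AT} in the o-minimal case. Sokantika--Thamrongthanyalak \cite{ST} proved it when the components of each $T(y)$ are convex, when $Y\subset\RR$, and when $m=1$. We know of no earlier answer in general.

\smallskip

The obstacle is that definable maps, unlike definable sets, need not be triangulable. The blow-down map of the plane is an example. Worse, by Thom \cite{Thom}, the topological type of a polynomial map can vary continuously with its coefficients. Hardt's theorem trivializes a map over each stratum of the base, but it does not relate the trivializations over adjacent strata. Continuity of a section is a condition on precisely this relation.

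\smallskip

Our approach comes from the work of Ayala--Francis--Rozenblyum \cite{AFR}. They frame a stratified space by framing each stratum and then supplying compatibilities along the links between strata. The compatibilities are data, and they are studied in families on an equal footing with the framings. We do the same for selections, according to the following dictionary.

\medskip

\begin{center}
\begin{tabular}{|p{4.6cm}|p{6.8cm}|}
\hline
{\bf Vari-framings} & {\bf Selections}\\ \hline
a framing of a stratum & a selection over a stratum\\ \hline
a framing over a link & a germ of a selection, defined off the stratum\\ \hline
a compatibility between these & a path of such germs, with values in balls that shrink to a point\\ \hline
constructibility in families & transport of germs along strata\\ \hline
\end{tabular}
\end{center}

\medskip

The proof has three steps.

\smallskip

{\bf First step}: We lift homotopies in the base to \emph{germs} of definable selections, rather than to points of $T$. A germ at one point is also a germ at all nearby points. Because of this, lifting over each stratum separately implies lifting along every stratum-preserving homotopy. It also implies that punctured germs can be lifted over suitable strata of the set of punctures.

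\smallskip

{\bf Second step}: We enlarge the base by a finite-dimensional space of balls in $\RR^m$, and require selections to take values in these balls. Convergence toward a stratum is then recorded by a path of balls. Hardt's theorem moves such paths, and punctured germs follow them. By induction from the generic strata to the special ones, we obtain a finite stratification along which germs can be transported (Theorem~\ref{constructible}).

\smallskip

{\bf Third step}: Given a continuous selection, we approximate it by a definable one away from a stratum. The approximation takes values in small balls, but need not converge toward the stratum. We shrink these balls to points along a stratum-preserving flow, and transport the approximation with them.

\smallskip

The outcome is the following.

\begin{theorem}\label{main}
Fix an o-minimal expansion of the real field. Let $Y\subset \RR^n$ and $T\subset Y\times\RR^m$ be definable, and let $s$ be a continuous selection of $T$. For each compact $K\subset Y$ and each $\eta>0$, there is a continuous definable selection $s'\colon Y\to\RR^m$ of $T$ with $|s'-s|<\eta$ on $K$. In particular, the answer to Question~\ref{question} is yes.
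\end{theorem}

Neither $Y$ nor $T$ is assumed to be locally closed. For the semialgebraic structure, the theorem extends the result of \cite{FK} from linear equations to arbitrary polynomial equations and inequalities (Corollary~\ref{systems}).

\subsection*{Linear overview}

{\bf Section 1} lists the facts about definable sets that we use. {\bf Section 2} defines germs and their transport, and carries out the first step. {\bf Section 3} carries out the second step. Every map in these sections is definable. {\bf Section 4} brings in the continuous selection, and proves Theorem~\ref{main} and its corollaries.

\subsection*{Comparison with other works}

From \cite{AFR} we take the method of description by strata and links, but no theorem. Their families are constructible bundles by definition. Here the given map is arbitrary, and the main task is to prove a constructibility property for its germs of sections.

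\smallskip

The use of germs in families, and the cutoff argument in Lemma~\ref{stratified}, come from Gromov's theory of flexible sheaves \cite{Gromov}. Lifting along stratum-preserving homotopies is the subject of Hughes's stratified fibrations \cite{Hughes}. In the third step, tolerances are chosen first at the most special stratum and become smaller toward the generic ones. This ordering is that of the compact approximations of Gabrielov--Vorobjov \cite{GV}.

\smallskip

For convex fibers, one can pass to an iterated Glaeser refinement and then apply a form of Michael's selection theorem \cite{FK,AT}. Convexity makes all choices along links contractible, so that they need not be recorded. For general fibers they must be. Finally, our method concerns continuity only. It says nothing about the corresponding question for $C^r$ selections, for which see \cite{FL}.

\section{Recollections of definable topology}

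Here we fix conventions and recall standard results; the reference is \cite{vdD}. Definable means definable with parameters in a fixed o-minimal expansion of the real field. \emph{From now on, a definable map or selection is understood to be continuous.} When we say only that a map is continuous, no definability is assumed. We write $I=[0,1]$.

\begin{theorem}[Hardt triviality; \cite{vdD}, Ch.~9]\label{hardt}
Let $A$ and $E$ be definable sets, and let $X_1,\dots,X_k\subset A\times E$ be definable. There is a finite definable partition of $A$ such that each member $S$ carries a definable map
\[
S\times S\times E\longrightarrow E~,\qquad (a,a',x)\mapsto \theta_a^{a'}(x)~,
\]
with $\theta_a^a={\sf id}$, with $\theta_{a'}^{a''}\theta_a^{a'}=\theta_a^{a''}$, and with $\theta_a^{a'}\bigl(X_j(a)\bigr)=X_j(a')$ for each $j$.
\end{theorem}

We then say that the sets $X_j$ are \emph{trivial over $S$}.

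\begin{theorem}[\cite{vdD}, Ch.~8]\label{triangulation}
Each definable set $Q$ is definably homeomorphic to a union of open simplices of a finite simplicial complex, in such a way that finitely many prescribed definable subsets become unions of open simplices. Each closed definable subset of $Q$ is a definable retract of a definable open neighborhood.
\end{theorem}

Distance functions supply definable cutoff functions. They also show that each definable neighborhood of $Q\times\{0\}$ in $Q\times\RR^N$ contains a tube $\{|w|\le\delta(q)\}$, for some definable map $\delta\colon Q\to(0,\infty)$.

\begin{lemma}\label{flow}
Let $E$ be a finite simplicial complex, and let $Z\subset E$ be a union of open simplices. There are a definable open neighborhood $N$ of $Z$ and a definable homotopy $c_t\colon N\to E$, for $t\in I$, with these properties.
\begin{enumerate}
\item $c_1$ is the inclusion, and $c_0(N)\subset Z$.
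\item For $t>0$, the point $c_t(x)$ lies in the same open simplex as $x$.
\item If $Z$ is open, then $N=Z$, and $c_{1/2}(Z)$ lies in a compact definable subset of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=\sum_v\lambda_v(x)v$ in the barycentric subdivision. Set
\[
\mu(x)=\sum_{v\in Z}\lambda_v(x)~,\qquad N=\{\mu>0\}~,\qquad
c_t(x)=tx+\frac{1-t}{\mu(x)}\sum_{v\in Z}\lambda_v(x)v~.
\]
The vertices with $\lambda_v(x)>0$ are the barycenters of a chain of simplices of $E$, and $x$ lies in the interior of the largest of these. This gives $Z\subset N$, as well as (1) and (2). It also gives $N=Z$ when $Z$ is open. In that case $c_{1/2}(Z)\subset\{\mu\ge\frac12\}$, which is a compact subset of $Z$.
\end{proof}

\section{Germs}

In this section, $T\subset\RR^N\times\RR^m$ is any definable set, and $W\subset \RR^N$ is a definable open set. We define germs of selections over $W$, and prove two formal results about moving them.

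\subsection{Germs in families}

\begin{definition}\label{def.germ}
Let $\alpha\colon Q\to\RR^N$ be a definable map. A \emph{$W$-germ along $\alpha$} is represented by a definable open neighborhood $O$ of $Q\times\{0\}$ in $Q\times \RR^N$, together with a definable map
\[
g\colon\bigl\{(q,w)\in O\mid \alpha(q)+w\in W\bigr\}\longrightarrow\RR^m
\qquad\text{with}\qquad g(q,w)\in T\bigl(\alpha(q)+w\bigr)~.
\]
Two representatives are identified if they agree on a smaller such neighborhood. For $W=\RR^N$, we say simply \emph{germ}.
\end{definition}

The image of $\alpha$ need not lie in $W$. When it lies in the frontier of $W$, a $W$-germ is a datum over the link: no limit is required to exist at $w=0$.

\begin{observation}\label{basic}
\begin{enumerate}
\item[]
\item $W$-germs pull back along definable maps $Q'\to Q$. They glue over finite covers of $Q$ by closed definable sets.
\item A $W$-germ along $\alpha$ is a germ of a map along the graph of $\alpha$ in $Q\times\RR^N$. So the notion depends only on $T$ and $W$ near $\alpha(Q)$, and it is unaffected by a definable homeomorphic change of coordinates there.
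\item If $A\subset Q$ is closed and definable, then each $W$-germ $g$ along $\alpha_{|A}$ extends over a definable open neighborhood of $A$. Indeed, for a retraction $r$ as in Theorem~\ref{triangulation}, the expression
\[
g\bigl(r(q),\ \alpha(q)-\alpha(r(q))+w\bigr)
\]
makes sense for $(q,w)$ near $A\times\{0\}$, subject to $\alpha(q)+w\in W$.
\end{enumerate}
\end{observation}

\subsection{Transport}

For a homotopy $h\colon Q\times I\to\RR^N$, we write $h_0=h(-,0)$, and we call the sets $h(\{q\}\times I)$ its \emph{tracks}.

\begin{definition}\label{def.transport}
A definable set $S\subset\RR^N$ \emph{has $W$-transport} if, for each definable set $Q$ and each definable map $h\colon Q\times I\to S$, every $W$-germ along $h_0$ extends to a $W$-germ along $h$. For $W=\RR^N$, we say that $S$ \emph{has transport}.
\end{definition}

This property passes to definable subsets of $S$. The next result says that it need only be checked one stratum at a time.

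\begin{lemma}\label{stratified}
Let $S_1,\dots,S_k$ have $W$-transport. Let $h\colon Q\times I\to\RR^N$ be a definable map, each of whose tracks lies in some $S_i$. Let $C\subset Q$ be closed and definable, and set $A=Q\times\{0\}\cup C\times I$. Then every $W$-germ along $h_{|A}$ extends to a $W$-germ along $h$.
\end{lemma}

\begin{proof}
Triangulate $Q$ compatibly with $C$ and with the sets $\{q\mid h(\{q\}\times I)\subset S_i\}$. Adjoin the open simplices outside $C$ one at a time, in order of dimension. Each stage is closed in $Q$. By Observation~\ref{basic}(1), we are reduced to the case in which $h$ carries $(Q\sm C)\times I$ into a single $S_i$.

By Observation~\ref{basic}(3), the given $W$-germ extends to one, $g'$, over an open neighborhood of $A$. The set $V$ of those $q$ for which $\{q\}\times I$ lies in this neighborhood is open, and it contains $C$. Choose a definable map $\varphi\colon Q\to I$ that equals $1$ near $C$ and vanishes off $V$. Then $g'$ is defined over $\{\tau\le\varphi(q)\}$.

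Let $Q'$ be the closure of $\{\varphi<1\}$ in $Q$. It is disjoint from $C$. So we may apply $W$-transport to the homotopy
\[
Q'\times I\longrightarrow S_i~,\qquad (q,\tau)\mapsto h\bigl(q,\min(1,\varphi(q)+\tau)\bigr)~,
\]
starting from $g'$ at $(q,\varphi(q))$. Call the result $g''$. The closed sets $\{\tau\le\varphi(q)\}$ and $\{q\in Q',\ \tau\ge\varphi(q)\}$ cover $Q\times I$, and the first contains $A$. Use $g'(q,\tau)$ over the first and $g''(q,\tau-\varphi(q))$ over the second. These agree over the intersection, so they glue.
\end{proof}

\begin{remark}
Lemma~\ref{stratified} is false with points of $T$ in place of germs. Take the blow-up chart $T=\{((x,y),u)\mid y=ux\}$, which is trivial over the origin and over $\{x>0\}$. Each track of the homotopy $h(q,\tau)=\bigl(q,\frac{q\tau}{q+\tau}\bigr)$, for $q\geq 0$ and with $h(0,0)=0$, lies in one of these two sets. The map $h_0$ has the lift $u=0$. But a lift of $h$ must equal $\frac{\tau}{q+\tau}$ for $q>0$, and this has no limit at $(0,0)$.
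\end{remark}

We now pass from strata to links.

\begin{lemma}\label{links}
Suppose $W$ is a finite union of sets that have transport. Then $\RR^N$ is a finite union of sets that have $W$-transport.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_k$ have transport and have union $W$. Apply Theorem~\ref{hardt}, with $A=E=\RR^N$, to the sets $\{(a,w)\mid a+w\in S_i\}$ and $\{(a,w)\mid w=0\}$. Let $S$ be a member of the resulting partition, with trivialization $\theta$. We show that $S$ has $W$-transport.

Let $h\colon Q\times I\to S$ be definable. Let $g$ represent a $W$-germ along $h_0$, with domain $P=\{(q,w)\in O\mid h_0(q)+w\in W\}$. Consider
\[
H\colon P\times I\longrightarrow W~,\qquad H(q,w,\tau)=h(q,\tau)+\theta_{h(q,0)}^{h(q,\tau)}(w)~.
\]
Each track of $H$ lies in some $S_i$. The expression $g(q,w+u)$, for $u$ near $0$, is a germ along $H_0$. By Lemma~\ref{stratified}, it extends to a germ along $H$. Evaluating at $u=0$ gives a definable map $\w g\colon P\times I\to\RR^m$ that extends $g$ and satisfies $\w g(q,w,\tau)\in T(H(q,w,\tau))$.

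The substitution $w\mapsto\theta_{h(q,0)}^{h(q,\tau)}(w)$ is a definable homeomorphism of $Q\times I\times\RR^N$ over $Q\times I$. It fixes the zero section, it is the identity at $\tau=0$, and it carries the condition $h_0(q)+w\in W$ to the condition $h(q,\tau)+w\in W$. It therefore turns $\w g$ into a $W$-germ along $h$ that extends $g$.
\end{proof}

\section{Constructibility}

Here we stratify the base so that germs can be transported along each stratum. Throughout this section, $T\subset\RR^n\times(-1,1)^m$ is a fixed definable set.

\subsection{Balls}

\begin{notation}
Set $\cB=\RR^n\times\RR^m\times\RR$, and $\cB_A=A\times\RR^m\times\RR$ for $A\subset\RR^n$. We regard $(y,z,\rho)\in\cB$ as a point $y$ together with the ball of center $z$ and radius $\rho$. Define $T^\sharp\subset\cB\times\RR^m$ by
\[
T^\sharp(y,z,\rho)=\bigl\{x\in T(y)\mid |x-z|<\rho\bigr\}~.
\]
From now on, germs and transport refer to $T^\sharp$. Also set
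\[
E=[-2,2]^m\times[0,1]~\subset~\RR^m\times\RR~,
\]
a compact space of balls that includes balls of radius zero.
\end{notation}

\subsection{Layers}

Our induction adjoins one stratum at a time to an open subset of $\RR^n$. The next definition lists what we need of this stratum.

\begin{definition}\label{def.layer}
Let $U\subset\RR^n$ be definable and open. A \emph{layer over $U$} is a definable, relatively open subset $B\subset\RR^n\sm U$ with the following properties.
\begin{enumerate}
\item After a permutation of coordinates, $B$ is the graph of a definable map on an open subset of $\RR^e$, for some $0\le e\le n$.
\item $\cB_B$ has a finite partition into sets $G_j$ that have $\cB_U$-transport.
\item The following \emph{marked subsets} of $B\times E$ are trivial over $B$:
\[
G_j\cap(B\times E)~,\qquad \{\rho=0\}~,\qquad \{\rho=0,\ z\in T(b)\}~.
\]
\end{enumerate}
We fix such a partition, and denote the trivialization in (3) by $\Psi$.
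\end{definition}

Note that $U\cup B$ is open, and that $B$ is closed in it.

\begin{lemma}\label{layers}
Let $U\subsetneq\RR^n$ be definable and open, and suppose $\cB_U$ is a finite union of sets that have transport. There are disjoint sets $B_1,\dots,B_k$ such that each $B_i$ is a layer over $U\cup B_1\cup\dots\cup B_{i-1}$, and such that
\[
\dim\bigl(\RR^n\sm(U\cup B_1\cup\dots\cup B_k)\bigr)<\dim(\RR^n\sm U)~.
\]
\end{lemma}

\begin{proof}
Set $F=\RR^n\sm U$ and $e=\dim F$. By Lemma~\ref{links}, $\cB_F$ has a finite partition into sets that have $\cB_U$-transport. By Theorem~\ref{hardt} and cell decomposition, $F$ has a finite partition into cells over each of which the resulting marked subsets are trivial. From each $e$-dimensional cell, remove the closures of all the other cells. This removes a set of dimension less than $e$. What remains of the cell is open in $F$, and is a layer over $U$.

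Let $B_1,\dots,B_k$ be these layers. They are disjoint and open in $F$, so $U$ agrees with $U\cup B_1\cup\dots\cup B_{i-1}$ near $B_i$. The result follows from Observation~\ref{basic}(2).
\end{proof}

\begin{notation}\label{coordinates}
Let $B$ be a layer over $U$. Subtracting the map whose graph is $B$ gives coordinates $(b,v)\in\RR^e\times\RR^{n-e}$ on a neighborhood of $B$. In these coordinates we identify $B$ with an open subset of $\RR^e\times\{0\}$. Near $B$, the set $U$ is $\{v\ne0\}$. A displacement in $\cB$ is written $w=(w_b,w_v,w_z,w_\rho)$.

A $\cB_U$-germ along a map to $\cB_B$ is called a \emph{punctured germ}. For a representative $g$ of one, $g(p;v)$ denotes its value at the parameter $p$ and the displacement $(0,v,0,0)$.
\end{notation}

\subsection{Closing up}

We now show that a compatibility along the link, in the sense of the introduction, yields a selection that is continuous across the stratum.

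\begin{lemma}\label{closing}
Let $B$ be a layer over $U$. Let $b\colon P\to B$ and $(z,\rho)\colon P\times I\to E$ be definable maps with
\[
\rho(p,t)>0\ \text{ for }t>0~,\qquad \rho(p,0)=0~,\qquad z(p,0)\in T(b(p))~.
\]
Let $g$ represent a punctured germ along $(b,z,\rho)\colon P\times(0,1]\to\cB_B$. Let $\delta\colon P\times(0,1]\to(0,\infty)$ be a definable map such that $g(p,t;v)$ is defined whenever $0<|v|\le\delta(p,t)$. Set $D=\{(p,v)\mid |v|\le\delta(p,1)\}$. Then there is a definable map $\vartheta\colon D\to I$ with these properties.
\begin{enumerate}
\item $\vartheta(p,0)=0$, and $\vartheta(p,v)=1$ if $|v|=\delta(p,1)$. For $v\neq0$ we have $\vartheta(p,v)>0$ and $|v|\le\delta(p,\vartheta(p,v))$.
\item The formula
\[
\hat s(p,v)=\begin{cases} g\bigl(p,\vartheta(p,v);v\bigr)& v\ne0\\ z(p,0)& v=0\end{cases}
\]
gives a definable map on $D$, with $\hat s(p,v)\in T(b(p),v)$ and
\begin{equation}\label{bound}
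\bigl|\hat s(p,v)-z(p,\vartheta(p,v))\bigr|\le\rho\bigl(p,\vartheta(p,v)\bigr)~.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Set $\w\delta(p,t)=t\cdot\min\{\delta(p,t')\mid t\le t'\le1\}$ for $t>0$, and $\w\delta(p,0)=0$. This is continuous on $P\times I$, and strictly increasing in $t$. It is at most $\delta$, with equality at $t=1$. Define $\vartheta$ by $\w\delta(p,\vartheta(p,v))=|v|$. Then $\vartheta$ is a definable map satisfying (1).

Since $g$ takes values in $T^\sharp$, we have $\hat s(p,v)\in T(b(p),v)$ and the bound~(\ref{bound}). Continuity of $\hat s$ is clear where $v\ne0$. As $(p,v)$ tends to $(p_0,0)$, the value $\vartheta(p,v)$ tends to $0$. The center in~(\ref{bound}) then tends to $z(p_0,0)$, and the radius tends to $0$. So $\hat s$ is continuous at $(p_0,0)$.
\end{proof}

\subsection{Transport along a layer}

The next result is the inductive step. We encode a germ as a path of balls with a punctured germ along it, move the path, and close up.

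\begin{prop}\label{step}
If $B$ is a layer over $U$, then $\cB_B$ is a finite union of sets that have transport.
\end{prop}

\begin{proof}
For $a=(b,z,\rho)\in\cB_B$, consider the marked subsets of $E$ over $b$, together with one more subset:
\[
O(a)=\bigl\{(x,0)\in E\mid |x-z|<\rho\bigr\}~.
\]
By Theorem~\ref{hardt}, $\cB_B$ has a finite partition into sets $S$ over which all of these are trivial. Fix one such $S$, with trivialization $\Phi$. We show that $S$ has transport.

Let $h\colon Q\times I\to S$ be definable, with $B$-coordinate $b(q,\tau)$. Let $g_0$ represent a germ along $h_0$. Write a displacement as $w=(w',v)$, where $w'=(w_b,w_z,w_\rho)$ and $v=w_v$. Choose a definable open neighborhood $\w Q$ of $Q\times\{0\}$, in the space of pairs $(q,w')$, on which $g_0(q,w',0)$ is defined and on which $b(q,\tau)+w_b\in B$ for all $\tau\in I$. Set
\[
P=\w Q\times I~,\qquad \w b(q,w',\tau)=b(q,\tau)+w_b~,\qquad \sigma(q,w')=g_0(q,w',0)~.
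\]
Thus $\sigma(q,w')\in T\bigl(\w b(q,w',0)\bigr)$.

\smallskip

{\bf The path of balls.} Define $\beta\colon P\times I\to E$ by
\[
\beta(q,w',\tau,t)=\Psi_{b(q,\tau)}^{b(q,\tau)+w_b}\circ\Phi_{h(q,0)}^{h(q,\tau)}\circ\Psi_{b(q,0)+w_b}^{b(q,0)}\ \bigl(\sigma(q,w'),t\bigr)~.
\]
Each of the three homeomorphisms respects the marked subsets. Hence $\beta$ has the following properties.
\begin{itemize}
\item[(a)] At $\tau=0$ it equals $(\sigma(q,w'),t)$.
\item[(b)] For $t>0$ its radius is positive. For $t=0$ its radius is zero, and its center lies in $T(\w b)$.
\item[(c)] For fixed $(q,w',t)$, the path $\tau\mapsto(\w b,\beta)$ stays in a single $G_j$.
\item[(d)] At $w'=0$ and $t=0$ it lies in $O(h(q,\tau))$.
\end{itemize}
For (d), note that the two maps $\Psi$ are identities when $w'=0$, and that $(\sigma(q,0),0)\in O(h(q,0))$ because $g_0$ takes values in $T^\sharp$.

\smallskip

{\bf The punctured germ.} For $\tau=0$ and $t>0$, and for a small displacement $u$, consider
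\begin{equation}\label{initial}
(q,w',t,u)\longmapsto g_0\bigl(q,\ (w_b+u_b,w_z,w_\rho),\ u_v\bigr)~.
\end{equation}
This value lies in the fiber of $T$ over $(\w b+u_b,u_v)$. At $u=0$ it equals $\sigma(q,w')$. So for $u$ near $0$ it lies in the ball of center $\sigma(q,w')+u_z$ and radius $t+u_\rho$. By (a), the restriction of~(\ref{initial}) to $u_v\neq0$ is a punctured germ along $(\w b,\beta)$ over $\w Q\times\{0\}\times(0,1]$. By (c) and Lemma~\ref{stratified}, it extends to a punctured germ $g$ along $(\w b,\beta)$ over $P\times(0,1]$.

\smallskip

{\bf Closing up.} By (b), Lemma~\ref{closing} applies to $g$. Take $\delta$ so small that, at $\tau=0$, the representative $g$ agrees with~(\ref{initial}) for $|u|\le\delta$. We obtain a definable map $\hat s(q,w',\tau,v)$, on a neighborhood of $\{w=0\}$, with values in $T(b(q,\tau)+w_b,v)$.

The expression~(\ref{initial}) does not depend on $t$. Therefore $\hat s=g_0$ at $\tau=0$. By (d), the value of $\hat s$ at $w=0$ lies in the open ball specified by $h(q,\tau)$. By continuity, its value at $w$ lies in the open ball specified by $h(q,\tau)+w$, for $w$ near $0$. So $\hat s$ is a germ along $h$ that extends $g_0$.
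\end{proof}

\begin{theorem}\label{constructible}
There are definable open sets $\emptyset=U_0\subset U_1\subset\dots\subset U_r=\RR^n$ such that each $U_i\sm U_{i-1}$ is a layer over $U_{i-1}$. Moreover, $\cB$ is a finite union of sets that have transport.
\end{theorem}

\begin{proof}
The hypothesis of Lemma~\ref{layers} holds for $U=\emptyset$. Whenever it holds for $U\neq\RR^n$, adjoin the layers that lemma provides. By Proposition~\ref{step}, the enlarged open set again has the property that the part of $\cB$ over it is a finite union of sets that have transport. The dimension of the complement has dropped, so the process ends at $\RR^n$.
\end{proof}

\section{Definable sections}

We now prove Theorem~\ref{main}. We first treat neighborhoods of compact sets, and then encode the general case as a problem over a compact set.

\subsection{Approximation}

\begin{prop}\label{approx}
Let $T\subset\RR^n\times(-1,1)^m$ be definable, with a continuous selection $s\colon\RR^n\to\RR^m$. For each compact $K\subset\RR^n$ and each $\eta>0$, there is a definable selection $s'$ of $T$, over a definable open neighborhood of $K$, with $|s'-s|<\eta$ on $K$.
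\end{prop}

\begin{proof}
Take the sets $U_i$ of Theorem~\ref{constructible}. We prove the assertion for all $K\subset U_i$ and all $\eta$, by induction on $i$. The case $i=0$ is vacuous. For the inductive step, set $U=U_{i-1}$ and $B=U_i\sm U$, and use Notation~\ref{coordinates}. Choose a compact definable neighborhood $L\subset U_i$ of $K$. The set $L\cap B$ is compact, and we may assume it is not empty.

\smallskip

{\bf The choice of scale.} Fix $b_0\in B$. Triangulate $E$ compatibly with the marked subsets over $b_0$. By compactness of $(L\cap B)\times E$, we may subdivide until the image of each closed simplex under $\Psi_{b_0}^b$ has diameter less than $\eta/8$, for all $b\in L\cap B$. Apply Lemma~\ref{flow} to $Z=T(b_0)\times\{0\}\subset E$, obtaining $N$ and $c_t$. The set
\[
\w N=\bigl\{(b,x)\in B\times E\mid \Psi_b^{b_0}(x)\in N\bigr\}
\]
is open in $B\times E$, and contains the compact set $\{(b,s(b),0)\mid b\in L\cap B\}$. So there is $0<\epsilon<\min(1,\eta/8)$ such that $(b,x,\epsilon)\in\w N$ whenever $b\in L\cap B$ and $|x-s(b)|\le\epsilon$. By the Weierstrass theorem, choose a polynomial map $f\colon\RR^n\to\RR^m$ with $|f-s|<\epsilon/4$ on $L$.

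\smallskip

{\bf Off the layer.} We construct a definable selection $s_1$ of $T$ over $L\sm B$ with
\begin{equation}\label{off}
|s_1-f|<\epsilon/2~.
\end{equation}
Set $\gamma(y)=(y,f(y),\epsilon/2)\in\cB$. Cover $\cB$ by finitely many sets that have transport. Triangulate $L$ compatibly with $L\sm B$ and with the preimages of these sets under $\gamma$. Apply Lemma~\ref{flow} to the open subset $L\sm B$ of $L$, using the times $\frac12\le t\le1$. We obtain a definable homotopy $H\colon(L\sm B)\times I\to L\sm B$ for which
\begin{itemize}
\item $H(-,1)$ is the identity;
\item the image of $H_0$ lies in a compact definable set $K'\subset L\sm B\subset U$;
\item each track of $\gamma\circ H$ lies in a member of the cover.
\end{itemize}
By induction, there is a definable selection $s_0$ of $T$ near $K'$ with $|s_0-s|<\epsilon/4$ on $K'$. Then $|s_0-f|<\epsilon/2$ on $K'$, so $s_0$ defines a germ along $\gamma_{|K'}$. Pull this germ back along $H_0$, and extend it along $\gamma\circ H$ by Lemma~\ref{stratified}. Evaluating at time $1$ and displacement $0$ gives $s_1$. Note that $|s_1-s|<\epsilon<\eta$.

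\smallskip

{\bf Across the layer.} Set $V=B\cap\Int L$, and define $(z,\rho)\colon V\times I\to E$ by
\[
(z,\rho)(b,t)=\Psi_{b_0}^b\circ c_t\circ\Psi_b^{b_0}\ \bigl(f(b),\epsilon\bigr)~.
\]
This is defined by the choice of $\epsilon$. At $t=1$ it equals $(f(b),\epsilon)$. For $t>0$ its radius is positive, and $(b,z,\rho)$ stays in a single $G_j$. At $t=0$ it lies in $T(b)\times\{0\}$. By the choice of triangulation, for all $t$,
\begin{equation}\label{small}
|z(b,t)-f(b)|<\eta/8\qquad\text{and}\qquad\rho(b,t)<\epsilon+\eta/8~.
\end{equation}

By~(\ref{off}), the selection $s_1$ defines a punctured germ along $b\mapsto(b,f(b),\epsilon)$. We extend it over $V\times(0,1]$. For this, apply Lemma~\ref{stratified} with $Q=V\times(0,1]$ and $C=V\times\{1\}$, to the homotopy
\[
(b,t,\tau)\longmapsto\Bigl(b,\ (z,\rho)\bigl(b,1-\tau(1-t)\bigr)\Bigr)~,
\]
with the punctured germ of $s_1$ over $Q\times\{0\}\cup C\times I$. Restricting to $\tau=1$ gives a punctured germ $g$ along $(b,z,\rho)$ that is the punctured germ of $s_1$ at $t=1$.

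Now apply Lemma~\ref{closing} with $P=V$. Take $\delta$ so small that the following hold.
\begin{itemize}
\item The set $D=\{(b,v)\mid b\in V,\ |v|\le\delta(b,1)\}$ lies in $\Int L$, and $D\sm V\subset U$.
\item $\delta(b,1)$ tends to $0$ as $b$ tends to the frontier of $V$ in $B$.
\item $g(b,1;v)=s_1(b,v)$ on $D\sm V$, and $|s(b,v)-s(b)|<\eta/4$ on $D$.
\end{itemize}
The last inequality can be arranged by uniform continuity. Since $V$ has compact closure in $B$, the second condition makes $D$ closed in $\Int L$. The resulting selection $\hat s$ over $D$ agrees with $s_1$ where $|v|=\delta(b,1)$. The set $\{b\in V,\ |v|<\delta(b,1)\}$ is open and contains $V$, so its complement in $\Int L$ is a closed subset on which $s_1$ is defined. Hence $\hat s$ and $s_1$ glue to a definable selection $s'$ over $\Int L$.

Off $D$ we have $|s'-s|<\eta$ already. On $D$, the bounds~(\ref{bound}) and~(\ref{small}) give
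\[
|s'(b,v)-s(b,v)|<\Bigl(\epsilon+\frac\eta8\Bigr)+\frac\eta8+\frac\epsilon4+\frac\eta4<\eta~.\qedhere
\]
\end{proof}

\subsection{Arbitrary bases}

Continuity over a set that is not compact, or not even locally closed, can be expressed by pointwise conditions over its closure. To do so, we add moduli of continuity to the list of unknowns.

\begin{proof}[Proof of Theorem~\ref{main}]
Apply definable homeomorphisms $\RR^n\cong(-1,1)^n$ and $\RR^m\cong(-1,1)^m$. Because $s(K)$ is compact, this does not affect the assertion. So we assume that $Y$ is bounded and that $T\subset Y\times(-1,1)^m$.

Suppose first that $Y$ is compact. Extend $T$ over $\RR^n$ by taking $(-1,1)^m$ as the fiber outside $Y$, and extend $s$ by the Tietze theorem. Proposition~\ref{approx}, applied to the compact set $Y$, gives the result.

In general, partition $Y$ into finitely many locally closed definable sets $Y_j$, such as cells. Let $C$ and $C_j$ be the closures of $Y$ and $Y_j$ in $\RR^n$. Each $C_j\sm Y_j$ is closed. Let $\lambda_j$ be the distance to it, or the constant $1$ if it is empty. Then $\lambda_j$ is positive on $Y_j$.

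Define a definable set $T'$ over $C$ as follows. Its fiber over $y$ consists of those tuples $(f_j,\omega_j)_j\in\prod_j(\RR^m\times\RR)$ for which
\begin{itemize}
\item[(i)] $\omega_j=0$ for each $j$ with $y\in C_j$;
\item[(ii)] if $y\in Y$, then some $x\in T(y)$ satisfies $|\lambda_j(y)x-f_j|\le\omega_j$ for all $j$.
\end{itemize}

We first show that $T'$ has a continuous selection. Since $s$ is bounded, $\lambda_js$ extends by zero from $Y_j$ to a continuous map on $C_j$. Extend this to a continuous map $f_j$ on $C$. The bounded function $e_j=|\lambda_js-f_j|$ on $Y$ vanishes on $Y\cap C_j$, and tends to $0$ at each point of $C_j$. At points of $Y_j$ this follows from continuity of $s$; at the other points it follows from boundedness of $s$. By compactness of $C_j$, the nondecreasing function
\[
r\longmapsto\sup\bigl\{e_j(y)\mid y\in Y,\ \dist(y,C_j)\le r\bigr\}
\]
tends to $0$ with $r$. Choose a continuous majorant of it that vanishes at $0$, and let $\omega_j$ be its composite with $\dist(-,C_j)$. Then $(f_j,\omega_j)_j$ is a continuous selection of $T'$, with $x=s(y)$ in (ii).

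By the compact case, for any $\epsilon>0$ there is a definable selection $(f'_j,\omega'_j)_j$ of $T'$ within $\epsilon$ of this one. For $y\in Y_j$, condition (i) forces the point $x$ in (ii) to be $f_j'(y)/\lambda_j(y)$. Call this point $s'(y)$. The function $s'$ has definable graph, it satisfies $s'(y)\in T(y)$, and
\begin{equation}\label{modulus}
|\lambda_js'-f'_j|\le\omega'_j\qquad\text{on all of $Y$, for each $j$.}
\end{equation}
At a point $c\in Y_j$ we have $\lambda_j(c)>0$ and $\omega'_j(c)=0$. So~(\ref{modulus}) shows that $s'$ is continuous at $c$.

It remains to choose $\epsilon$. By~(\ref{modulus}) and the inequality $e_j\le\omega_j$,
\[
\lambda_j\,|s'-s|\le2\omega_j+2\epsilon\qquad\text{on }Y~.
\]
Each point of $K$ lies in some $Y_j$, and so has a neighborhood on which $\omega_j<\eta\lambda_j/4$ and on which $\lambda_j$ has a positive lower bound. Finitely many such neighborhoods cover $K$. Let $\kappa$ be the least of their lower bounds. Any $\epsilon<\eta\kappa/4$ gives $|s'-s|<\eta$ on $K$.

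Finally, the sections of a definable map $p\colon X\to Y$ are the selections of the set $T$ with $T(y)=p^{-1}(y)$. This answers Question~\ref{question}.
\end{proof}

\subsection{Consequences}

Because $T$ is arbitrary, boundary conditions can be included in it. This gives relative and homotopical forms of the theorem.

\begin{cor}
Let $p\colon X\to Y$ be a definable map.
\begin{enumerate}
\item If a definable section of $p$ over a definable subset $A\subset Y$ extends to a continuous section over $Y$, then it extends to a definable section over $Y$.
\item If two definable sections of $p$ are homotopic through sections, then they are definably homotopic through sections.
\item If $p$ and a definable map $p'\colon X'\to Y$ are homotopy equivalent over $Y$, by way of a definable map $X\to X'$, then this map has a definable homotopy inverse over $Y$, with definable homotopies.
\end{enumerate}
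\end{cor}

\begin{proof}
For (1), replace the fiber $p^{-1}(y)$ by the prescribed point, for each $y\in A$, and apply Theorem~\ref{main}. For (2), apply (1) to $X\times I\to Y\times I$ and $A=Y\times\{0,1\}$.

For (3), let $k\colon X\to X'$ be the given map. A map $l\colon X'\to X$ over $Y$, together with a homotopy over $Y$ from $kl$ to the identity, is the same as a continuous selection over $X'\times I$ of the following definable set. Its fiber over $(x',\tau)$ consists of the pairs $(x,x'')\in X\times X'$ lying over $p'(x')$, subject to $x''=k(x)$ if $\tau=0$ and to $x''=x'$ if $\tau=1$. More precisely, such data give a selection, and a selection gives such data upon restricting its first component to $\tau=0$. By Theorem~\ref{main}, we may take $l$ and the homotopy to be definable. Since $k$ is a homotopy equivalence over $Y$, the composite $lk$ is homotopic to the identity over $Y$. This homotopy can be taken to be definable, by (2) applied to the projection $X\times_YX\to X$.
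\end{proof}

Taking the structure of semialgebraic sets gives the following.

\begin{cor}\label{systems}
Let $Y\subset\RR^n$ be semialgebraic. Consider a finite Boolean combination of conditions $P(y,x)=0$ and $P(y,x)>0$, where the $P$ are real polynomials in $y\in\RR^n$ and $x\in\RR^m$. If a continuous function $x=s(y)$ satisfies it at every point of $Y$, then so does a continuous semialgebraic function. The latter can be chosen arbitrarily close to $s$ on any given compact subset of $Y$.\qed
\end{cor}

\end{document}
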